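\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
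\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\title[Realizing Artin--Mazur formal groups]{Realizing Artin--Mazur formal groups via higher Godeaux--Serre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p>0$, we prove that every connected commutative formal group of finite dimension, smooth or not, is the $n$th Artin--Mazur formal group of a smooth projective variety, for each $n\ge2$. For one-dimensional formal Lie groups, the remaining higher cohomology of the structure sheaf can be made to vanish in any finite range. This answers a question of Mondal--Reinecke. More generally, for varieties with $H^1(\cO)=0$, we show that Witt vector cohomology can be altered at will in any finite range of degrees, as a complex of Cartier modules, provided one keeps its slopes and one condition in degree two. The proofs extend the Godeaux--Serre construction to higher stacks.
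\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation \& context}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$. The infinitesimal deformations of the zero class in $H^n(X,\bG_m)$ form the functor studied by Artin and Mazur in \cite{AM77}. By work of Raynaud \cite{Ray79} and Bragg--Olsson \cite{BO21}, its flat sheafification is a formal group $\Phi^n_X$. This group is connected, commutative and finite-dimensional, but need not be smooth. All the groups $\Phi^n_X$ can be read off from one object of a derived category, namely Serre's Witt vector cohomology $R\Gamma(X,W)$, viewed as a complex of modules over the Cartier ring \cite{Ser58,Eke85}.

These invariants now have a homotopical interpretation, based on To\"en's affine stacks \cite{Toe06} and the unipotent homotopy theory of Mondal--Reinecke \cite{MR23}. In particular, Mondal--Moulinos--Yang \cite[Theorem~A]{MMY25} identify the Cartier dual of $\Phi^n_X$ with the term $E_2^{n,0}$ of the coniveau spectral sequence for unipotent homology.

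These results explain how to compute $\Phi^n_X$, but they do not say what the answer can be. In degree one there are strong constraints, since the reduced part of $\Phi^1_X$ is the formal group of an abelian variety. In higher degrees the inverse problem was raised by Mondal and Reinecke already for a one-dimensional formal Lie group $E$. They attach to $E$ a ``formal $n$-sphere,'' and ask whether it can be approximated so as to produce a smooth proper $X$ with $\Phi^n_X\simeq E$ \cite[\S1, Further remarks]{MR23}.

Recent work has supplied criteria and examples. Grammatica \cite{Gra25} constructs varieties whose first non-smooth Artin--Mazur group lies in any given degree $\ge2$, and Yang \cite{Yan26} describes the obstruction to smoothness in de Rham--Witt terms. Zhang \cite{Zha26} computes the formal Brauer groups of some supersingular abelian varieties, and Li--Yang \cite{LY26} obtain new examples from $B\alpha_p$. To our knowledge, no construction has been available in which the formal group is prescribed in advance. The purpose of this paper is to give one.

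\subsection{Main theorems}
Below, a \emph{variety} is a connected smooth projective $k$-scheme. A \emph{formal group} is connected and commutative with finite-dimensional tangent space, and is not assumed to be smooth. Our first result solves the inverse problem in each degree.

\begin{maintheorem}[see \S\ref{sec:proofsAB}]\label{thm:A}
Let $E$ be a formal group over $k$ and let $n\ge2$. There is a variety $X$ with $\Phi^n_X\simeq E$. One can arrange that $H^1(X,\cO)=0$ and that $\Phi^j_X$ is smooth for $j<n$, so that $E$ pro-represents the $n$th functor of Artin and Mazur without any sheafification.
\end{maintheorem}

For instance, every formal group is a formal Brauer group. In the language of \cite{MMY25}, every commutative unipotent group scheme $G$ with $\dim\Hom(G,\bG_a)<\infty$ occurs as $E_2^{n,0}$. In the situation considered by Mondal and Reinecke, we can also give $X$ the coherent cohomology of a formal sphere in any range.

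\begin{maintheorem}[see \S\ref{sec:proofsAB}]\label{thm:B}
Let $E$ be a one-dimensional formal Lie group, of any height, and let $2\le n\le r$. There is a variety $X$ with $\Phi^n_X\simeq E$, $H^n(X,\cO)\simeq k$, and $H^j(X,\cO)=0$ for all $0<j\le r$ with $j\neq n$.
\end{maintheorem}

Both theorems are deduced from a result about the whole complex $R\Gamma(X,W)$. The terminology on Cartier modules is recalled in \S\ref{sec:cartier}.

\begin{definition}
A complex $N$ of modules over the Cartier ring is \emph{admissible} if every $H^j(N)$ is a Cartier module, $\tau^{\le1}N\simeq W(k)$, and $V$ is injective on $H^2(N)$.
\end{definition}

For a variety $X$, the complex $R\Gamma(X,W)$ is admissible exactly when $H^1(X,\cO)=0$.

\begin{maintheorem}[see \S\ref{sec:proofC}]\label{thm:C}
Let $X_0$ be a variety with $H^1(X_0,\cO)=0$, let $N$ be an admissible complex, and let $n\ge2$. Assume that
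\begin{enumerate}
\item the isocrystals $H^j(N)[1/p]$ and $H^j(X_0,W)[1/p]$ are isomorphic for $j\le n$;
\item $H^2(N)$ is isogenous to $H^2(X_0,W)\oplus U$ for some $p$-power torsion module $U$. (This follows from (1) if $H^2(X_0,W)$ has no $p$-torsion.)
\end{enumerate}
Then there is a variety $X$ with
\[
\tau^{\le n}R\Gamma(X,W)\simeq\tau^{\le n}N
\]
such that $V$ is injective on $H^{n+1}(X,W)$.
\end{maintheorem}

Thus one may prescribe the finite torsion, the infinitely generated torsion, the lattices and all the extension classes.

\begin{corollary}[see \S\ref{sec:proofsAB}]\label{cor:intro}
Let $n\ge2$.
\begin{enumerate}
\item If $E_2,\dots,E_n$ are formal groups killed by a power of $p$, there is a variety $X$ with $\Phi^1_X=0$ and $\Phi^j_X\simeq E_j$ for all $2\le j\le n$.
\item For every admissible $N$, there is a variety $X$ such that $\tau^{\le n}N$ is a direct summand of $\tau^{\le n}R\Gamma(X,W)$.
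\end{enumerate}
\end{corollary}

Our first tool is a Godeaux--Serre theorem for higher stacks. It approximates unipotent homotopy types with finite homotopy group schemes, such as $K(\alpha_p,m)$, by varieties.

\begin{maintheorem}[see \S\ref{sec:towers}]\label{thm:D}
Let $\cY$ be a pointed connected truncated stack over $k$ whose homotopy sheaves are finite unipotent group schemes. For every $r$, there is a variety $X$ with a map $X\to\cY$ inducing isomorphisms $H^j(\cY,\cO)\simeq H^j(X,\cO)$ for $j<r$.
\end{maintheorem}

The case of classifying stacks $BG$ goes back to Godeaux, Serre \cite{Ser58} and Raynaud \cite{Ray79}; see \cite{ABM21,Bas26} for recent versions. Our slicing argument in \S\ref{sec:slicing} is taken from this tradition and from \cite{KV04}. The new point is that $\bZ/p$ and $\alpha_p$ can be resolved, over a projective space, by finite flat group schemes whose nonconstant functions are built from negative line bundles. Such group schemes are invisible to cohomology in low degrees, and they allow us to trade a higher gerbe for an ordinary one.

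We prove Theorem~\ref{thm:C} by surgery, one degree at a time. Finite gerbes attach modules of finite length. Doing so creates unwanted classes in higher degrees, including copies of $\widehat\bG_a$, which cannot be removed by quotienting by finite subgroups. Our second tool removes them. We degenerate the Frobenius morphism by a deformation to the normal cone, and over the resulting stack we find a torsor that kills one given class of $H^i(X,\cO)$ and changes nothing else in degrees $\le i$. The classes to which this applies are those appearing in the condition ``$a$-number at least two'' of van der Geer--Katsura \cite{GK02}. Finally, slopes are supplied by quotients of products in the style of Cynk--Hulek \cite{CH07}.

Our varieties have large dimension, so we learn nothing about the heights of Calabi--Yau varieties. We also leave open the following purely rational problem.

\begin{question}
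Which sequences of Newton polygons occur simultaneously for the isocrystals $H^j(X,W)[1/p]$, $2\le j\le n$, when $H^1(X,\cO)=0$?
\end{question}

\subsection{Outline}
In Section~\ref{sec:prelim} we collect the facts on Cartier modules that we need. In Section~\ref{sec:GS} we prove Theorem~\ref{thm:D} in a relative form. In Section~\ref{sec:surgery} we construct three operations on Witt vector cohomology and combine them to prove Theorem~\ref{thm:C}. In Section~\ref{sec:slopes} we construct varieties with given slopes and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Notation \& conventions}
\begin{enumerate}
\item Complexes are graded cohomologically. A complex lies \emph{in degrees $\ge r$} if its cohomology vanishes below degree $r$.
\item Stacks are truncated fppf sheaves of spaces over $k$. All those we use have hypercovers by affine schemes, so their cohomology commutes with filtered colimits of quasi-coherent sheaves. We define $R\Gamma(\cY,W)$ as the homotopy limit of $W(R)$ over all maps $\Spec R\to\cY$.
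\item A class in $H^{m+1}(\cY,G)$ determines a $K(G,m)$-torsor over $\cY$, on which the class has a tautological trivialization. We identify a vector bundle with the additive group scheme of its sections.
\item For a variety $X$ we put $\sH^j(X):=H^j(X,W)[1/p]$.
\end{enumerate}

\section{Cartier modules and formal groups}\label{sec:prelim}

\subsection{Generalities on Cartier modules}\label{sec:cartier}
Let $\bE$ be the Cartier ring of $k$, that is, the $V$-adic completion of the Dieudonn\'e ring $W(k)_\sigma[F,V]$, in which $FV=VF=p$. The element $V$ is a nonzerodivisor and $V\bE=\bE V$. For a complex $N$ of left $\bE$-modules, we write $N/V$ for the cone of $V$. We write $N^{(a)}$ for the Frobenius twist of $N$ for which $V^a\colon N\to N^{(a)}$ is linear. There are exact sequences
\begin{equation}\label{eq:modV}
0\to H^j(N)/VH^j(N)\to H^j(N/V)\to H^{j+1}(N)[V]\to0 .
\end{equation}
For a stack $\cY$, the complex $R\Gamma(\cY,W)$ is derived $V$-complete, and $R\Gamma(\cY,W)/V\simeq R\Gamma(\cY,\cO)$. If $N$ is derived $V$-complete and $N/V$ lies in degrees $\ge r$, then so does $N$, and $V$ is injective on $H^r(N)$.

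\begin{definition}
A \emph{Cartier module} is an $\bE$-module that is finitely generated over $W(k)_\sigma[[V]]$. It is \emph{reduced} if $V$ is injective on it, and its \emph{dimension} is then $\dim_kM/VM$. An \emph{isogeny} of reduced Cartier modules is an injection with cokernel of finite length. We put $U_a:=\bE/\bE F^a$, the Cartier module of $\widehat W_a$.
\end{definition}

Cartier modules form an abelian category. Those killed by a power of $V$ are those of finite length. If $N$ has Cartier cohomology modules and $H^j(N/V)=0$, then $H^j(N)=0$ and $H^{j+1}(N)$ is reduced, by \eqref{eq:modV} and Nakayama's lemma. We use the following classical results.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item \textup{(Cartier; \cite[Ch.~IV]{Zin84})} A reduced Cartier module has projective dimension at most $1$ over $\bE$.
\item \textup{(Dieudonn\'e, Manin; \cite[Ch.~II]{Man63}, \cite[\S28]{Haz78})} Isogeny is an equivalence relation. Every reduced Cartier module is isogenous to the direct sum of a $p$-torsion-free one and of modules $U_a$. A $p$-torsion-free Cartier module $M$ is determined up to isogeny by $M[1/p]$, which can be any isocrystal with slopes in $[0,1)$. The simple isocrystal of slope $e/h$ and rank $h$ corresponds to dimension $h-e$.
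\item \textup{(Serre, Bloch, Illusie; \cite{Ser58}, \cite[II.3.5]{Ill79})} For a variety $X$, each $H^j(X,W)$ is a Cartier module, and $\sH^j(X)$ is the part of slope $<1$ of $H^j_{\mathrm{crys}}(X)[1/p]$.
\end{enumerate}
\end{theorem}

For $c\in\{0,1\}$, put $D_c:=\bE/(\bE V+\bE(F-c))$ and $G_c:=\ker(F-c\colon\bG_a\to\bG_a)$. Thus $G_0=\alpha_p$ and $G_1=\bZ/p$.

\begin{lemma}\label{lem:finite}
Every Cartier module of finite length is an iterated extension of copies of $D_0$ and $D_1$, and has projective dimension at most $2$. There is a natural equivalence
\[
R\Hom_\bE(D_c,N)\simeq\fib(F-c\colon N/V\to N/V)[-1].
\]
In particular, maps $\phi\colon D_c[-i-1]\to R\Gamma(\cY,W)$ correspond to classes $\kappa\in H^i(\cY,G_c)$. The image of $\kappa$ in $H^i(\cY,\cO)$ spans the image of $H^i(\phi/V)$.
\end{lemma}

\begin{proof}
A simple module of finite length is killed by $V$, so it is a finite-dimensional $k$-vector space with a $p$-linear operator $F$. Such an operator has a nonzero vector $v$ with $Fv=0$ or $Fv=v$. Right multiplication by $V$ and by $F-c$ commute and form a regular sequence on $\bE$. The resulting Koszul resolution of $D_c$ gives the remaining claims.
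\end{proof}

\begin{lemma}\label{lem:norm}
Let $\cY'\to\cY$ be finite locally free of degree $e$. There is a map of complexes of abelian groups $R\Gamma(\cY',W)\to R\Gamma(\cY,W)$, compatible with base change, whose composite with pullback is multiplication by $e$.
\end{lemma}

\begin{proof}
The group $W(R)$ is a natural direct summand of $1+xR[[x]]$. Use the norm on the latter.
\end{proof}

\begin{lemma}\label{lem:product}
Let $X$ and $Y$ be varieties. Then $\sH^*(X\times Y)$ is the part of slope $<1$ of $\sH^*(X)\otimes\sH^*(Y)$. Suppose that $H^1(X,\cO)=0$ and that $H^j(Y,\cO)=0$ for $0<j<i$. Then the natural map
\[
R\Gamma(X,W)\oplus\tau^{\ge1}R\Gamma(Y,W)\to R\Gamma(X\times Y,W),
\]
defined using a point of $Y$, is an isomorphism on $H^j$ for $j\le i+1$.
\end{lemma}

\begin{proof}
The first claim is the crystalline K\"unneth formula. For the second, the cone modulo $V$ is $\tau^{\ge1}R\Gamma(X,\cO)\otimes\tau^{\ge1}R\Gamma(Y,\cO)$, which lies in degrees $\ge i+2$.
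\end{proof}

\subsection{The complex attached to a formal group}
For a formal group $E$ with Cartier dual $E^\vee$, put $\mathbb M(E):=\varinjlim_m\Hom(E^\vee,W_m)$. Dieudonn\'e theory \cite[V, \S1]{DG70} identifies formal groups, via $\mathbb M$, with the $V$-power torsion $\bE$-modules on which $V$ has finite-dimensional kernel. The group $E$ is smooth exactly when $V$ is surjective on $\mathbb M(E)$.

Put $\Lambda(N):=(\bE[V^{-1}]/\bE)\otimes^L_\bE N$. Then $H^j\Lambda(N)$ depends only on $\tau^{\le j+1}N$, and it is $V$-divisible if $V$ is injective on $H^{j+1}(N)$. If $M$ is a reduced Cartier module, then $\Lambda(M)$ is concentrated in degree $0$.

\begin{theorem}[{Ekedahl, Bragg--Olsson; \cite[III, Proposition~8.1]{Eke85}, \cite[Theorem~12.1 and Propositions~10.10--10.11]{BO21}, see also \cite{BO26}}]\label{thm:EBO}
For a variety $X$, we have
\[
\mathbb M(\Phi^j_X)\simeq\varinjlim_mH^j(X,W_m)=H^j\Lambda R\Gamma(X,W).
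\]
If $\Phi^{j-1}_X$ is smooth, then $\Phi^j_X$ pro-represents the $j$th functor of Artin and Mazur.
\end{theorem}

Conventions for this isomorphism differ by a Frobenius twist. That is harmless here, since we may twist the group to be realized.

\begin{lemma}\label{lem:ME}
For every formal group $E$, there is a complex $M(E)$ in degrees $0$ and $1$ with $\Lambda M(E)\simeq\mathbb M(E)$, such that $H^0M(E)$ is a reduced Cartier module and $H^1M(E)$ has finite length. If $E$ is smooth then $H^1M(E)=0$. If $E$ is killed by $p^a$, then so is the cohomology of $M(E)$.
\end{lemma}

\begin{proof}
Write $\mathbb M=\mathbb M(E)$, and let $M(E)$ be the derived $V$-completion of $\mathbb M[-1]$. The module $\mathbb M$ is artinian over $W(k)_\sigma[[V]]$. Hence $H^0M(E)=\varprojlim_V\mathbb M[V^m]$ is a reduced Cartier module, and $H^1M(E)=\mathbb M/\bigcap_mV^m\mathbb M$ has finite length. Completion does not change $\Lambda$, and $\Lambda(\mathbb M[-1])\simeq\mathbb M$ since $\mathbb M$ is $V$-power torsion.
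\end{proof}

\section{Higher Godeaux--Serre varieties}\label{sec:GS}

\subsection{Stacks with a finite flat projective cover}\label{sec:slicing}

\begin{definition}
A map $\cY'\to\cY$ of stacks over a stack $\cS$ is an \emph{$r$-equivalence over $\cS$} if, for every vector bundle $\cF$ on $\cS$, the cone of $R\Gamma(\cY,\cF)\to R\Gamma(\cY',\cF)$ lies in degrees $\ge r$. We call $\cY$ \emph{approximable over $\cS$} if for every $r$ it receives an $r$-equivalence from a variety. We omit $\cS$ when it is $\Spec k$.
\end{definition}

By $V$-completeness, an $r$-equivalence induces an isomorphism on $H^j(-,W)$ for $j<r$.

\begin{proposition}\label{prop:slicing}
Let $\cY$ be a connected smooth algebraic stack that admits a finite flat surjection $Z\to\cY$ from a projective scheme. Then $\cY$ is approximable over itself, by varieties of arbitrarily large dimension.
\end{proposition}

\begin{proof}
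Let $\cE$ be the direct image of $\cO_Z$. The stabilizer of a geometric point of $\cY$ acts freely on the fiber of $Z$. It therefore acts faithfully on the fiber of $\cE$, and it fixes the vector $1$.

Let $\bP\to\cY$ be the bundle of lines in $\cE^{\oplus N}$, of relative dimension $e$. Let $\mathbb U\subset\bP$ be the open locus where the $N$ components span $\cE$. Its complement has codimension $N-\operatorname{rk}\cE+1$. A stabilizer of a point of $\mathbb U$ acts on $\cE$ by scalars, so it is trivial.

The stack $\bP$ is the quotient of a projective scheme by a finite flat groupoid. Its coarse space $P$ is thus a projective scheme, polarized by a power of the norm of an ample line bundle, and $\mathbb U$ is a smooth open subscheme of $P$ \cite[Exp.~V, Th\'eor\`eme~4.1]{SGA3}. Fix $r\ge1$, put $\delta=r+\dim\cY$, and take $N>\delta+\operatorname{rk}\cE$. Choose a projective embedding of $P$, and let $X$ be the intersection of $P$ with $c=\dim P-\delta$ general hyperplanes. Then $X\subset\mathbb U$, and $X$ is smooth by Bertini's theorem.

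The Koszul complex on $\bP$ resolves $\cO_X$. The bundle $\cO_P(1)$ is ample on the fibers of $\bP\to\cY$. So for a vector bundle $\cF$ on $\cY$ and $j>0$, the complex $R\Gamma(\bP,\cF(-j))$ lies in degrees $\ge e$. Therefore the cone of $R\Gamma(\cY,\cF)=R\Gamma(\bP,\cF)\to R\Gamma(X,\cF)$ lies in degrees $\ge e-c=r$. In particular, $X$ is connected.
\end{proof}

\subsection{Torsors under positive group schemes}
Fix an algebraic stack $\cS$ and an integer $r\ge1$.

\begin{definition}
The \emph{negative} sheaves on $\cS\times\bP^r$ are the quasi-coherent sheaves obtained by extensions and filtered unions from the bundles $\cF\boxtimes\cO(-j)$, where $\cF$ is a vector bundle on $\cS$ and $j>0$. A flat affine commutative group scheme $P$ over $\cS\times\bP^r$ is \emph{positive} if $\cO(P)/\cO$ is negative. A stack $\cT$ over $\cS\times\bP^r$ is \emph{$r$-acyclic} if $R\Gamma(\cT,\mathcal N)$ lies in degrees $\ge r$ for every negative $\mathcal N$.
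\end{definition}

Negative sheaves are stable under tensor products with each other and with vector bundles from $\cS$. For any stack $\cY$ over $\cS$, the product $\cY\times\bP^r$ is $r$-acyclic by the K\"unneth formula.

\begin{lemma}\label{lem:positive}
Let $\cT$ be $r$-acyclic and let $f\colon\cT'\to\cT$ be a $K(P,a)$-torsor. Assume either that $a\ge1$ and $P$ is positive, or that $a=0$ and $P=\cF\boxtimes\cO(j)$ with $j>0$. Then $\cT'$ is $r$-acyclic, and $f$ is an $r$-equivalence over $\cS$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a negative sheaf or a vector bundle from $\cS$. It suffices to show that the cone $C(\mathcal M)$ of $R\Gamma(\cT,\mathcal M)\to R\Gamma(\cT',\mathcal M)$ lies in degrees $\ge r$. If $a=0$, this holds because $f_*\cO/\cO$ is filtered with quotients $\Sym^uP^\vee$, $u\ge1$.

Suppose that $a\ge1$. Let $\nu$ be the least degree in which some negative sheaf has nonzero cohomology on $\cT'$, with $\nu=\infty$ if there is none. The \v Cech nerve of $f$ has terms $\cT'\times K(P^q,a)$. The standard simplicial model of $K(P^q,a)$ consists of powers of $P$ and is trivial below degree $a$. So its reduced cochain complex is a complex of negative sheaves in degrees $\ge a$. Hence restriction to the identity section,
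\[
R\Gamma(\cT'\times K(P^q,a),\mathcal M)\to R\Gamma(\cT',\mathcal M),
\]
has fiber in degrees $\ge\nu+a$, and this fiber is zero for $q=0$. Totalizing over $q$, we find that $C(\mathcal M)$ lies in degrees $\ge\nu+a>\nu$. If $\nu$ is finite, then $H^\nu(\cT,\mathcal N)\to H^\nu(\cT',\mathcal N)$ is onto for every negative $\mathcal N$. As $\cT$ is $r$-acyclic, this forces $\nu\ge r$, which finishes the proof.
\end{proof}

\begin{construction}\label{cons:koszul}
Let $X$ be a variety and let $A_X$ be a very ample line bundle on it. Choose sections $s_1,\dots,s_N$ generating $A:=A_X\boxtimes\cO(1)$ on $X\times\bP^r$. Their Koszul complex, with terms $\cE^a:=\wedge^a(A^{\oplus N})$, is exact. It breaks into exact sequences of vector bundles
\begin{equation}\label{eq:koszul}
0\to\cK^{a-1}\to\cE^a\to\cK^a\to0\qquad(a\ge1),\qquad\cK^0=\cO .
\end{equation}
Its Frobenius pullback is the Koszul complex of $s_1^p,\dots,s_N^p$. The exterior powers of the diagonal matrix with entries $s_j^{p-1}$ therefore define a linear map of complexes $\varphi\colon\cE^\bullet\to F^*\cE^\bullet$. It maps $\cK^a$ to $F^*\cK^a$ and is the identity on $\cK^0$.
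\end{construction}

\subsection{Towers of finite gerbes}\label{sec:towers}

\begin{lemma}\label{lem:gerbe}
Let $\cY$ be a stack over $\cS$ and let $f\colon\cY'\to\cY$ be a $K(G,m)$-torsor with $m\ge1$. Assume that $G$ is a group scheme over $\cS$ that is locally isomorphic to a commutative affine group scheme over $k$.
\begin{enumerate}
\item The sheaf $R^qf_*\cO$ is the pullback of the corresponding sheaf for $K(G,m)\to\cS$. It vanishes for $0<q<m$, and it is a vector bundle if $G$ is finite.
\item If $G$ is finite of $p$-power order, then each cohomology group of the cone of $R\Gamma(\cY,W)\to R\Gamma(\cY',W)$ is killed by a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torsor is locally trivial. Translations act trivially on the cohomology sheaves because $K(G,m)$ is connected. The simplicial model of $K(G,m)$ now gives (1).

For (2), by descent it is enough to treat the trivial torsor over an affine scheme $U$, with an exponent independent of $U$. For $m=1$, apply Lemma~\ref{lem:norm} to $U\to BG_U$. For $m>1$, use induction and the bar construction $K(G,m)=|K(G^\bullet,m-1)|$.
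\end{proof}

Call a group scheme over a variety $S$ \emph{elementary} if it is $\bZ/p$ or the Frobenius kernel $\ker(L\to L^p)$ of a line bundle $L$ on $S$.

\begin{theorem}\label{thm:tower}
Let $S$ be a variety. Let $\cY\to S$ be a finite composite of $K(G,m)$-torsors, where each $G$ is elementary over $S$ and each $m$ is at least $1$. Then $\cY$ is approximable over $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gerbe}(1) and the Leray spectral sequence, the base change of an $r$-equivalence over $S$ along one of these torsors is again an $r$-equivalence over $S$. By induction, we may thus assume that $\cY$ is a single $K(G,m)$-torsor over a variety $X=S$, with class $\kappa\in H^{m+1}(X,G)$. Write $G=\ker(F-c\colon L\to L^p)$, where either $c=0$, or $c=1$ and $L=\cO$.

In Construction~\ref{cons:koszul}, take $A_X$ so ample that $L\otimes A_X^j$ and $L^p\otimes A_X^j$ have no higher cohomology for $j\ge1$. For a vector bundle $\cE$, let $F\colon\cE\to F^*\cE$ be the relative Frobenius. Let $P^{a}$ and $G^{a}$ be the kernels of $F-c\varphi$ on $L\otimes\cE^a$ and on $L\otimes\cK^a$, respectively.

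In local coordinates, $F-c\varphi$ is given by $x_u\mapsto x_u^p+(\text{linear terms})$. So it is finite, flat and surjective, and \eqref{eq:koszul} yields exact sequences of finite flat group schemes
\[
0\to G^{a-1}\to P^a\to G^a\to0,\qquad G^0=G .
\]
For $a\ge1$, the degree filtration on $\cO(P^a)$ has as quotients the truncated symmetric powers of $(L\otimes\cE^a)^\vee$. Hence $P^a$ is positive. By the choice of $A_X$, we also have $H^q(X\times\bP^r,P^a)=0$ for $q\ge2$.

It follows that $\kappa$ lifts successively to classes $\kappa_a\in H^{m+1-a}(X\times\bP^r,G^a)$ for $0\le a\le m$. Let $\cT_a$ be the $K(G^a,m-a)$-torsor attached to $\kappa_a$. Then $\cT_0=\cY\times\bP^r$, and $\cT_a\to\cT_{a-1}$ is a $K(P^a,m-a)$-torsor. By Lemma~\ref{lem:positive}, the map $\cT_{m-1}\to\cY$ is an $r$-equivalence over $X$.

The stack $\cT_{m-1}$ is a gerbe over $X\times\bP^r$ with finite flat band, so it is a smooth algebraic stack. The stack $\cT_m$ is a scheme finite over $X\times\bP^r$, and $\cT_m\to\cT_{m-1}$ is a $P^m$-torsor. We conclude by Proposition~\ref{prop:slicing}.
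\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The group schemes $\pi_1$ and $\pi_m\rtimes\pi_1$ are unipotent, so they embed in groups of unitriangular matrices. Intersect them with a central series of the latter and refine. We obtain finite filtrations of the $\pi_m$, $m\ge1$, whose quotients are $\alpha_p$ or $\bZ/p$ with trivial action of $\pi_1$. The Postnikov tower of $\cY$ therefore refines to a tower as in Theorem~\ref{thm:tower}, with $S=\Spec k$.
\end{proof}

\section{Surgery on Witt vector cohomology}\label{sec:surgery}

Fix $n\ge2$ throughout this section. We call a map of varieties \emph{slope-preserving} if it induces an isomorphism on $\sH^j$ for $j\le n$. When we approximate a stack in order to work in degree $i$, we use an $r$-equivalence with $r\ge\max(n,i)+3$.

\subsection{Attaching modules of finite length}

\begin{proposition}\label{prop:attach}
Let $X$ be a variety with $H^1(X,\cO)=0$. Let $i\ge2$, let $D$ be a Cartier module of finite length, and let $\phi\colon D[-i-1]\to R\Gamma(X,W)$ be a map such that $H^2(\cone\phi)$ is reduced. Then there is a slope-preserving map $X'\to X$ with $H^1(X',\cO)=0$, and a factorization of the pullback map
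\[
R\Gamma(X,W)\to\cone\phi\xrightarrow{\,u\,}R\Gamma(X',W),
\]
such that $(\cone u)/V$ lies in degrees $\ge i+1$. In particular, $\tau^{\le i}u$ is an equivalence, and $H^{i+1}(X',W)$ is reduced if $H^{i+1}(\cone\phi)$ is.
\end{proposition}

\begin{proof}
The last sentence follows from the one before it, since $\cone u$ then lies in degrees $\ge i+1$ and $H^{i+1}(\cone u)$ is reduced. The vanishing of $H^1(X',\cO)$ follows in the same way from \eqref{eq:modV}.

We first reduce to the case where $D$ is simple. Let $D'\subset D$ be a submodule and let $\phi'$ be the restriction of $\phi$. Then $H^2(\cone\phi')\subset H^2(\cone\phi)$ is reduced, and $\cone\phi$ is the cone of a map $(D/D')[-i-1]\to\cone\phi'$. We can thus attach $D'$ first and $D/D'$ afterwards, and conclude by the octahedral axiom.

So let $D=D_c$, and put $m=i-1$. By Lemma~\ref{lem:finite}, $\phi$ is a class in $H^{m+1}(X,G_c)$. Let $\cY\to X$ be the corresponding $K(G_c,m)$-torsor, and let $C$ be the cone of $R\Gamma(X,W)\to R\Gamma(\cY,W)$. The tautological trivialization of the class gives a map $\cone\phi\to R\Gamma(\cY,W)$. Its cone is the cone of a map $\psi\colon D_c[-m-1]\to C$. We claim that $\psi/V$ is an isomorphism on cohomology in degrees $\le m+1$.

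The source of $\psi/V$ has one-dimensional cohomology in degrees $m$ and $m+1$, and no other cohomology. The Bockstein for $V$ maps the first of these groups isomorphically to the second.

Next consider $K_m:=K(G_c,m)$. The groups $H^m(K_m,\cO)$ and $H^{m+1}(K_m,\cO)$ have dimension at most one. For $m=1$ they are Ext groups of $k$ over $k[x]/x^p$. For $m>1$ the claim follows by induction, since $\tau^{\ge1}R\Gamma(K_m,\cO)$ has the bar filtration with quotients $(\tau^{\ge1}R\Gamma(K_{m-1},\cO))^{\otimes q}[-q]$, $q\ge1$. As $H^1(X,\cO)=0$, Lemma~\ref{lem:gerbe}(1) shows that $C/V$ lies in degrees $\ge m$ and has cohomology of dimension at most one in degrees $m$ and $m+1$.

It remains to see that $\psi/V$ is nonzero in both degrees, and we check this on a fiber $K_m$ of $\cY\to X$. There $\psi$ corresponds to the fundamental class. So its image in degree $m$ is spanned by the class $\iota\in H^m(K_m,\cO)=\Hom(G_c,\bG_a)$ of the inclusion. Its image in degree $m+1$ is spanned by the Bockstein of $\iota$. This is nonzero: the Verschiebung of $G_c$ vanishes, so $\iota$ does not lift to $\Hom(G_c,W_2)$.

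Thus $(\cone\psi)/V$ lies in degrees $\ge m+2=i+1$. Let $X'$ approximate $\cY$, using Theorem~\ref{thm:tower}. The map $X'\to X$ is slope-preserving by Lemma~\ref{lem:gerbe}(2).
\end{proof}

\subsection{Creating Witt groups}

\begin{proposition}\label{prop:create}
Let $i\ge2$ and $a\ge1$. There is a variety $Y$ such that $H^j(Y,\cO)=0$ for $0<j<i$, $H^i(Y,W)\simeq U_a$, $H^{i+1}(Y,W)$ is reduced, and $\sH^j(Y)=0$ for $0<j\le n$.
\end{proposition}

\begin{proof}
Let $G:=\ker(F^a\colon W_a\to W_a)$, with $\bG_m$ acting through Teichm\"uller representatives. Take $r$ large, let $S=\bP^r\times\bP^r$, and let $L=\cO(1,-1)$. For $j\neq0$, the complex $R\Gamma(S,L^j)$ lies in degrees $\ge r$. Let $G^+$ and $G^-$ be the twists of $G$ by $L$ and $L^{-1}$, and put
\[
\cY:=K(G^+,1)\times_SK(G^-,i-1).
\]
The groups $G^\pm$ have filtrations with elementary quotients. So $\cY$ is approximable by Theorem~\ref{thm:tower}, and its higher Witt vector cohomology is torsion by Lemma~\ref{lem:gerbe}(2).

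In degrees $<r$, the cohomology $H^*(\cY,\cO)$ is the weight zero part of
\[
H^*(K(G,1),\cO)\otimes H^*(K(G,i-1),\cO),
\]
where $\bG_m$ acts with opposite signs on the two factors. The reduced cohomology of $K(G,m)$ has nonzero weights, all of one sign. It begins in degree $m$ with $\Hom(G,\bG_a)$, which has as a basis the powers $x_0^{p^u}$, $0\le u<a$, of the first Witt coordinate. Write $y_0$ for this coordinate on the second factor. Then $H^j(\cY,\cO)=0$ for $0<j<i$, and $H^i(\cY,\cO)$ has basis $x_0^{p^u}\cup y_0^{p^u}$, $0\le u<a$.

For points $x,y$ of $G$, choose lifts $\tilde x,\tilde y\in\ker(F^a\colon W\to W)$. The product $\tilde x\tilde y$ does not depend on the lifts, because $V^a(w)\tilde y=V^a(wF^a\tilde y)=0$. It defines a biadditive pairing $G^+\times G^-\to W$ killed by $F^a$. The cup product of the two fundamental classes is then a class $\xi\in H^i(\cY,W)$ with $F^a\xi=0$, and $F^u\xi$ reduces to $x_0^{p^u}\cup y_0^{p^u}$ modulo $V$.

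Let $Y$ approximate $\cY$. The module $H^i(Y,W)$ is reduced, and $\xi$ defines a map $U_a\to H^i(Y,W)$ such that $U_a/V\to H^i(Y,\cO)$ is bijective. By \eqref{eq:modV}, this map is an isomorphism and $H^{i+1}(Y,W)$ is reduced.
\end{proof}

\subsection{A degeneration of Frobenius}

\begin{construction}\label{cons:rees}
Let $X$ be a variety of dimension $d\ge1$. Let $\widetilde X\to X$ be the relative Frobenius of the variety $\widetilde X$ with $\widetilde X^{(p)}=X$; as a map of schemes it is the absolute Frobenius of $X$. Let $J$ be the ideal of the diagonal in $\widetilde X\times_X\widetilde X$, and put
\[
\mathcal G:=\Spec\bigoplus_{j\in\bZ}J^jt^{-j},
\]
where $J^j=\cO$ for $j\le0$ and $t$ has degree $1$. Over an open $\Spec B\subset\widetilde X$ with \'etale coordinates $x_1,\dots,x_d$, we have
\[
\mathcal G=\Spec B[t,\eta_1,\dots,\eta_d]/(\eta_1^p,\dots,\eta_d^p),\qquad\eta_b=(1\otimes x_b-x_b\otimes1)/t ,
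\]
with $\eta_b$ of degree $-1$. This is the groupoid of the action of $\alpha_p^d$ on $\Spec B[t]$ through the derivations $\partial_b=t\,\partial/\partial x_b$. The local groupoid structures agree where $t\ne0$, so they glue to a $\bG_m$-equivariant finite flat groupoid on $\widetilde X\times\mathbb A^1$. Let $\cR$ be the quotient of $\cU:=\widetilde X\times[\mathbb A^1/\bG_m]$ by $\mathcal G$. We get maps
\[
\cU\xrightarrow{\ \pi\ }\cR\xrightarrow{\ \rho\ }X .
\]
The map $\pi$ is a finite flat universal homeomorphism of degree $p^d$. Since $\cU$ is smooth, so is $\cR$.

A vector bundle on $\cU$ is a graded locally free $\cO_{\widetilde X}[t]$-module. We say that it has \emph{weight $\ge w$} if it vanishes in degrees $<w$. We say the same of a bundle on $\cR$ if its pullback to $\cU$ does. Finally, we define $\cQ$ by the complex of $\cO_\cR$-modules
\begin{equation}\label{eq:Q}
0\to\cO_\cR\to\pi_*\cO_\cU\xrightarrow{\ \dd\ }\pi_*\Omega^1_{\cU/\cR}\to\cQ\to0 ,
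\end{equation}
in which $\cQ$ is the cokernel of $\dd$.
\end{construction}

\begin{lemma}\label{lem:rees}
\begin{enumerate}
\item Let $\cF$ be a vector bundle of weight $\ge w$ on $\cR$. Then $H^q(\cR,\cF)=0$ for $q<2w/p$. If $w\ge1$, then $R\Gamma(\cU,\pi^*\cF)=0$.
\item The sequence \eqref{eq:Q} is an exact sequence of vector bundles, and $\cQ^\vee$ has weight $\ge2$.
\item The terms of \eqref{eq:Q} have no higher direct images under $\rho$, and $\rho_*$ takes \eqref{eq:Q} to
\begin{equation}\label{eq:four}
0\to\cO_X\to\cO_{\widetilde X}\xrightarrow{\ \dd\ }\Omega^1_{\widetilde X}\to\Omega^1_{\widetilde X}/\dd\cO_{\widetilde X}\to0 .
\end{equation}
\item For $j\ge0$, we have $R\Gamma(\cR,(\cQ^\vee)^{\otimes j})\simeq R\Gamma(X,\cO)[-2j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally on $X$, the bundle $\cF$ is a graded module $M$ over the algebra $k[\partial_1,\dots,\partial_d]/(\partial_b^p)$, with each $\partial_b$ of degree $1$. The sheaf $R^q\rho_*\cF$ is the degree zero part of $\operatorname{Ext}^q(k,M)$ over this algebra. For $d=1$, the terms of the minimal free resolution of $k$ have generators in degrees $0,1,p,p+1,2p,\dots$. So for any $d$, the $q$th term is generated in degrees $\le pq/2$. Hence $R^q\rho_*\cF=0$ if $pq/2<w$. The second claim holds because cohomology on $\cU$ is the cohomology of the degree zero part.

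(2) After pullback along $\pi$, the map $\dd$ is locally obtained by extension of scalars from the de Rham differential of $k[\eta]/(\eta_b^p)$. Its kernel is $k$. As the forms $\dd\eta_b$ are exact, its cokernel is concentrated in degrees $\le-2$.

(3) The degree zero part of the \v Cech complex of $\mathcal G$ is the \v Cech complex of the faithfully flat map $\widetilde X\to X$. So $R\rho_*\cO=\cO_X$. The module $\Omega^1_{\cU/\cR}$ is locally free on the elements $\dd\eta_b$, and $\dd x_b=t\,\dd\eta_b$. Thus the degree zero part of $\dd$ is the usual differential on $\widetilde X$, and the claim follows.

(4) For a vector bundle $\cE$ on $\cU$, duality for the finite flat map $\pi$ gives $(\pi_*\cE)^\vee\simeq\pi_*(\cE^\vee\otimes\omega_\pi)$. The line bundle $\omega_\pi$ is locally generated by the dual of $(\eta_1\cdots\eta_d)^{p-1}$, so it has weight $\ge1$. Let $\cF$ have weight $\ge0$, and tensor the dual of \eqref{eq:Q} with $\cF$. The two middle terms are direct images of bundles of weight $\ge1$ on $\cU$, so they have no cohomology. Hence $R\Gamma(\cR,\cQ^\vee\otimes\cF)\simeq R\Gamma(\cR,\cF)[-2]$, and we conclude by induction on $j$.
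\end{proof}

\begin{proposition}\label{prop:approxQ}
For $m\ge0$, every $K(\cQ,m)$-torsor $\cY\to\cR$ is approximable.
\end{proposition}

\begin{proof}
Fix $r$. In Construction~\ref{cons:koszul}, take $A_X$ so ample that $\rho_*\cQ\otimes A_X^j$ has no higher cohomology for $j\ge1$. By Lemma~\ref{lem:rees}(3), the bundles $\cQ\otimes\cE^a$ with $a\ge1$ then have no higher cohomology on $\cR\times\bP^r$. As in the proof of Theorem~\ref{thm:tower}, the class of $\cY$ lifts along \eqref{eq:koszul} to $H^1(\cR\times\bP^r,\cQ\otimes\cK^m)$. The corresponding affine bundle $\cT_m$ is a tower of $K(\cQ\otimes\cE^a,m-a)$-torsors over $\cY\times\bP^r$, with $1\le a\le m$.

Let $\mathcal L$ be the line bundle on $[\mathbb A^1/\bG_m]$ of which $t$ is a section. Let $\cT\to\cT_m$ be the total space of $(\mathcal L\boxtimes\cO(1))^{\oplus(r+1)}$. By Lemma~\ref{lem:positive}, the map $\cT\to\cY$ is an $r$-equivalence. The stack $\cT$ is algebraic and smooth.

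Put $B:=\widetilde X\times\bP^r$. The pullback of $\cT$ along $\pi$ has the form $[\Spec_B\mathcal A/\bG_m]$ for a graded $\cO_B$-algebra $\mathcal A$. Locally on $B$, this is a polynomial algebra on three kinds of variables: $t$; the fiber coordinates of $\cT_m$, which have degree $\ge2$ by Lemma~\ref{lem:rees}(2); and $r+1$ further variables of degree $1$. All these degrees are positive.

Let $\mathcal P'$ be the complement of the vertex $\{\mathcal A_{>0}=0\}$. Since $\pi$ is a universal homeomorphism, $\mathcal P'$ is the preimage of an open substack $\mathcal P\subset\cT$. The complement of $\mathcal P$ has codimension $>r$ in the smooth stack $\cT$, so $\mathcal P\to\cT$ is an $r$-equivalence.

By Proposition~\ref{prop:slicing}, it now suffices to cover $\mathcal P'$ by a projective scheme through a finite flat map. Replacing each $\mathcal A_w$ by $\mathcal A_w\otimes H^w$, for a line bundle $H$ on $B$, does not change $\mathcal P'$. For $H$ ample enough, the algebra becomes generated by finitely many homogeneous global sections, of degrees $w_1,\dots,w_s$. Then $\mathcal P'$ is a closed substack of $B\times\mathcal P(w_1,\dots,w_s)$, where the second factor is a weighted projective stack. Pull back the finite flat cover $\bP^{s-1}\to\mathcal P(w_1,\dots,w_s)$ given by $(z_u)\mapsto(z_u^{w_u})$.
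\end{proof}

\begin{proposition}\label{prop:kill}
Let $X$ be a variety with $H^1(X,\cO)=0$ and let $i\ge3$. Let $z\in H^i(X,\cO)$ be a nonzero class in the image of the connecting map
\[
H^{i-2}(X,\Omega^1/\dd\cO)\to H^i(X,\cO)
\]
of \eqref{eq:four}. Then there is a slope-preserving map $X'\to X$ with the following property. The cone $C$ of $R\Gamma(X,\cO)\to R\Gamma(X',\cO)$ has $H^j(C)=0$ for all $j\le i$ with $j\neq i-1$, and $H^{i-1}(C)$ maps isomorphically onto $kz$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rees}(3), we may identify $R\Gamma(\cR,\cO)$ with $R\Gamma(X,\cO)$, and $z$ is the image of a class $y\in H^{i-2}(\cR,\cQ)$ under the connecting map of \eqref{eq:Q}. Put $m=i-3$, and let $f\colon\cY\to\cR$ be the $K(\cQ,m)$-torsor attached to $y$. Then $y$, and hence $z$, vanishes on $\cY$.

The cone of $\cO\to Rf_*\cO$ has an exhaustive increasing filtration whose quotients are sums of complexes $\mathcal H^q_j[-q]$, with $j\ge1$ and $q\ge m$. Here $\mathcal H^q_j$ is the part of polynomial degree $j$ in the $q$th cohomology sheaf of $K(\cQ,m)\to\cR$. For $m\ge1$ this is Lemma~\ref{lem:gerbe}(1), and for $m=0$ it is the filtration by degree.

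The sheaf $\mathcal H^q_j$ is obtained by applying $\Sym^j$ to the cosimplicial bundle attached to $\cQ^\vee[-m]$ and taking $q$th cohomology. It is thus the bundle associated with $\cQ^\vee$ by a polynomial representation of degree $j$, and so it has weight $\ge2j$. If $j<p$, then $\Sym^j$ is a direct summand of the $j$th tensor power. In that case $\mathcal H^q_j$ vanishes unless $q=jm$, and it is a direct summand of $(\cQ^\vee)^{\otimes j}$. We can now bound the complexes $R\Gamma(\cR,\mathcal H^q_j)[-q]$.
\begin{itemize}
\item For $j=1$, we get $R\Gamma(X,\cO)[-(i-1)]$, by Lemma~\ref{lem:rees}(4). This has cohomology $k$ in degree $i-1$ and none in degree $i$.
\item For $2\le j<p$, the complex lies in degrees $\ge j(m+2)\ge2i-2\ge i+1$, again by Lemma~\ref{lem:rees}(4).
\item For $j\ge p$, it lies in degrees $\ge m+4j/p\ge i+1$, by Lemma~\ref{lem:rees}(1).
\end{itemize}
So in degrees $\le i$, the cone of $R\Gamma(X,\cO)\to R\Gamma(\cY,\cO)$ has cohomology only in degree $i-1$, and that group has dimension at most one. Since $z$ vanishes on $\cY$, it maps isomorphically onto $kz$.

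After pullback along $\pi$, none of the $\mathcal H^q_j$ has any cohomology, by Lemma~\ref{lem:rees}(1). Hence $\cY\times_\cR\cU\to\cU$ induces an equivalence on $R\Gamma(-,\cO)$, and therefore on $R\Gamma(-,W)$. By Lemma~\ref{lem:norm}, $p^d$ kills the cohomology of the cone of $R\Gamma(X,W)=R\Gamma(\cR,W)\to R\Gamma(\cY,W)$. It remains to let $X'$ approximate $\cY$, using Proposition~\ref{prop:approxQ}.
\end{proof}

\subsection{Removing an additive group}
A tangent vector to a copy of $\widehat\bG_a$ need not satisfy the hypothesis of Proposition~\ref{prop:kill}. We now show that it does after an isogeny.

\begin{proposition}\label{prop:remove}
Let $X$ be a variety with $H^1(X,\cO)=0$ and let $i\ge3$. Assume that $M:=H^i(X,W)$ and $H^{i+1}(X,W)$ are reduced, and that $M$ has nonzero $p$-torsion. Then there is a slope-preserving map $X'\to X$, inducing an isomorphism on $H^j(-,W)$ for $j<i$, such that $H^i(X',W)$ and $H^{i+1}(X',W)$ are reduced and $\dim H^i(X',W)=\dim M-1$.
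\end{proposition}

\begin{proof}
Since $p=VF$ and $V$ is injective on $M$, there is a nonzero $x\in M$ with $Fx=0$. Dividing by a power of $V$, we may assume that $x\notin VM$. Choose $b\in H^{i-1}(X,W/FW)$ with boundary $x$.

Recall Serre's additive maps \cite[\S7]{Ser58}
\[
d_s\colon W\cO_X\to\Omega^1_X,\qquad(a_0,a_1,\dots)\mapsto\sum_{u=0}^sa_u^{p^{s-u}-1}\,\dd a_u .
\]
They satisfy $d_sF=0$, $d_sV=d_{s-1}$ for $s\ge1$, and $d_s[c]=c^{p^s}d_s$ for $c\in k$. The classes $d_sb$ lie in the finite-dimensional space $H^{i-1}(X,\Omega^1)$, so there is a relation $d_sb+\sum_{u<s}c_u^{p^u}d_ub=0$. Replace $b$ by $b+\sum_{u<s}V^{s-u}[c_u]b$, and $x$ by the new boundary. This does not change $x$ modulo $VM$, and now $d_sb=0$.

As $U_1=\bE/\bE F$, the class $b$ is the same thing as a map $\beta\colon U_1[-i]\to R\Gamma(X,W)$. On $H^i$, it sends $1$ to $x$. It is injective there with reduced cokernel $M/\bE x$, because it is injective modulo $V$. Let $v\colon U_1\to U_1$ be right multiplication by $V^s$, and let $D$ be its cokernel. Apply Proposition~\ref{prop:attach} to the composite
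\[
\phi\colon D[-i-1]\to U_1[-i]\xrightarrow{\ \beta\ }R\Gamma(X,W),
\]
and call the result $X_1\to X$. There is an exact triangle $U_1[-i]\to\cone\phi\to\cone\beta$, and the composite of its first map with $v$ is induced by $\beta$. We draw three conclusions.
\begin{itemize}
\item The groups $H^j(-,W)$ for $j<i$ are unchanged, and $H^{i+1}(X_1,W)$ is reduced.
\item The module $M_1:=H^i(X_1,W)$ is an extension of $M/\bE x$ by $U_1$. So it is reduced of the same dimension as $M$, and the generator $x_1$ of $U_1$ does not lie in $VM_1$.
\item On $X_1$ we have $b=V^sb_1$, for a class $b_1\in H^{i-1}(X_1,W/FW)$ with boundary $x_1$.
\end{itemize}

It follows that $d_0b_1=d_sb=0$ in $H^{i-1}(X_1,\Omega^1)$. The map $d_0$ is the composite $W/FW\to\cO/F\cO\simeq\dd\cO\subset\Omega^1$. So the image of $b_1$ in $H^{i-1}(X_1,\dd\cO)$ comes from $H^{i-2}(X_1,\Omega^1/\dd\cO)$. Its boundary $z\in H^i(X_1,\cO)$ is the reduction of $x_1$ modulo $V$, which is nonzero. Apply Proposition~\ref{prop:kill} to $z$, and call the result $X'\to X_1$.

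Let $C$ be the cone of $R\Gamma(X_1,W)\to R\Gamma(X',W)$. By \eqref{eq:modV}, the module $H^{i-1}(C)$ is reduced of dimension one, the other $H^j(C)$ with $j\le i$ vanish, and $H^{i+1}(C)$ is reduced. The map $H^{i-1}(C)\to M_1$ is injective modulo $V$. It is therefore injective, with reduced cokernel of dimension $\dim M-1$. The long exact sequence now gives all the claims.
\end{proof}

\subsection{The realization theorem}\label{sec:proofC}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $2\le i\le n+1$, we construct a variety $X$ satisfying
\[
(*_i)\qquad\tau^{\le i-1}R\Gamma(X,W)\simeq\tau^{\le i-1}N,\quad H^i(X,W)\text{ is reduced},\quad\sH^j(X)\simeq H^j(N)[1/p]\ \text{ for }j\le n .
\]
These conditions imply that $H^1(X,\cO)=0$. The variety $X_0$ satisfies $(*_2)$, and $(*_{n+1})$ is the theorem. Let $X$ satisfy $(*_i)$ with $i\le n$, and take $X=X_0$ if $i=2$. We modify $X$ in four steps, of which the first three preserve $(*_i)$. At each stage we write $K=R\Gamma(X,W)$ and $M=H^i(K)$.

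\emph{Step 1: we make $H^{i+1}(K)$ reduced, changing $M$ by an isogeny.}
Let $T$ be the $V$-power torsion of $H^{i+1}(K)$, and suppose that $V^aT=0$. Let $K'\to\tau^{\ge i}K$ be the map that is the identity on $H^i$ and the inclusion of $T$ on $H^{i+1}$, where $K'$ has no other cohomology. The map $V^a\colon K'\to K'^{(a)}$ becomes zero in $T^{(a)}[-i-1]$. It therefore lifts to a map $K'\to M^{(a)}[-i]$.

The fiber of this lift is $D[-i-1]$, where $D$ is an extension of $T$ by $M^{(a)}/V^aM$. Since $D$ has projective dimension at most $2$, the map $D[-i-1]\to\tau^{\ge i}K$ lifts to a map $\phi\colon D[-i-1]\to K$. The cone of $\phi$ agrees with $K$ in degrees $<i$. Its cohomology in degrees $i$ and $i+1$ is $M^{(a)}$ and $H^{i+1}(K)/T$, and both are reduced. Apply Proposition~\ref{prop:attach}.

\emph{Step 2: if $i\ge3$, we make $M$ $p$-torsion-free.}
Apply Proposition~\ref{prop:remove} as long as $M$ has $p$-torsion. The process stops because the dimension of $M$ drops each time. The module $H^{i+1}(K)$ stays reduced.

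\emph{Step 3: we obtain an injection $M\to H^i(N)$ with cokernel of finite length.}
For $a\gg0$, the submodule $V^aH^i(N)$ is reduced, and it has finite colength. By Theorem~\ref{thm:classical}(2), it is isogenous to $M\oplus U_{a_1}\oplus\dots\oplus U_{a_s}$ for some integers $a_1,\dots,a_s$. Here we use Step~2 if $i\ge3$, and hypothesis (2) if $i=2$. Replace $X$ by its product with the corresponding varieties of Proposition~\ref{prop:create}. By Lemma~\ref{lem:product}, this adds the modules $U_{a_u}$ to $M$, preserves $(*_i)$, and keeps $H^{i+1}(K)$ reduced.

\emph{Step 4: we attach the cokernel.}
The module $M$ has projective dimension at most $1$. Hence $\tau^{\le i}K\simeq\tau^{\le i-1}N\oplus M[-i]$, and the injection $M[-i]\to H^i(N)[-i]$ lifts to $\tau^{\le i}N$. We obtain a map $\tau^{\le i}K\to\tau^{\le i}N$ with cone $D[-i]$, where $D=H^i(N)/M$ has finite length. Let $\phi$ be the resulting composite $D[-i-1]\to\tau^{\le i}K\to K$. There is an exact triangle
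\[
\tau^{\le i}N\to\cone\phi\to\tau^{\ge i+1}K .
\]
In particular, $H^2(\cone\phi)=H^2(N)$ and $H^{i+1}(\cone\phi)=H^{i+1}(K)$ are reduced. Proposition~\ref{prop:attach} produces a variety satisfying $(*_{i+1})$. This finishes the proof.
\end{proof}

\section{Varieties with prescribed slopes}\label{sec:slopes}

\subsection{Twisted products}
For $\ell$ prime to $p$, we write $\mu_\ell$ for the group $\mu_\ell(k)$ and $\chi$ for its tautological character. A subscript $\psi$ denotes the $\psi$-isotypic part. Frobenius maps the $\psi$-part to the $\psi^p$-part.

\begin{construction}\label{cons:star}
Let $\Delta$ be a finite abelian group of order prime to $p$, acting on varieties $Y_1,\dots,Y_n$. Let $\Gamma$ be the kernel of the product map $\Delta^n\to\Delta$. We write $Y_1\star\dots\star Y_n$ for a variety that approximates $[(Y_1\times\dots\times Y_n)/\Gamma]$ in as large a range of degrees as we need (Proposition~\ref{prop:slicing}). In this range, its $\cO$-cohomology is
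\[
\bigoplus_\psi H^*(Y_1,\cO)_\psi\otimes\dots\otimes H^*(Y_n,\cO)_\psi ,
\]
where $\psi$ runs over the characters of $\Delta$. By Lemma~\ref{lem:product}, its $\sH^*$ is the part of slope $<1$ of $\bigoplus_\psi\sH^*(Y_1)_\psi\otimes\dots\otimes\sH^*(Y_n)_\psi$.
\end{construction}

\begin{lemma}\label{lem:curve}
Let $\ell\ge2$ be prime to $p$, and let $f,g$ be general binary quadratic forms. Let $C_\ell\to\bP^1$ be the $\mu_\ell$-cover $y^\ell=f/g$. Then $\sH^1(C_\ell)$ has slope $0$. For every $\psi\ne1$, the spaces $H^1(C_\ell,\cO)_\psi$ and $\sH^1(C_\ell)_\psi$ are lines.
\end{lemma}

\begin{proof}
For $0<t<\ell$, the eigensheaf containing $y^t$ is $y^tg\cdot\cO(-2)$. Its $H^1$ is spanned by $y^tg/(x_0x_1)$. Write $pt=a\ell+t'$ with $0<t'<\ell$. Frobenius maps this generator to $y^{t'}g/(x_0x_1)$ times the coefficient of $(x_0x_1)^{p-1}$ in $f^ag^{p-1-a}$. That coefficient is nonzero for $f=g=x_0x_1$, hence for general $f$ and $g$. So $C_\ell$ is ordinary, and the claims follow.
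\end{proof}

\begin{lemma}\label{lem:small}
Let $n\ge2$ and $h\in\{1,2\}$. There is a variety $Z$ such that, in any given range of degrees, $H^*(Z,\cO)\simeq k\oplus k[-n]$, and $H^n(Z,W)$ is $p$-torsion-free of rank $h$ and slope $1-1/h$.
\end{lemma}

\begin{proof}
For $h=1$, take a general hypersurface $\{f=0\}$ of degree $n+2$ in $\bP^{n+1}$. Frobenius acts on $H^n(\cO)$ through the coefficient of $(x_0\cdots x_{n+1})^{p-1}$ in $f^{p-1}$, which is nonzero for general $f$.

For $h=2$, let $Y$ be a supersingular elliptic curve on which $\mu_\ell$ acts faithfully, fixing the origin. Here $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Take $Z=Y\star C_\ell\star\dots\star C_\ell$, with $n$ factors.
\end{proof}

\begin{construction}\label{cons:CM}
Let $h\ge3$, and let $0<e<h$ be prime to $h$. Put $\ell=p^h-1$, and let $\Pi\subset(\bZ/\ell)^\times$ be the subgroup generated by $p$. It has order $h$ and does not contain $-1$.

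Let $\Sigma$ be a CM type, that is, a subset with $(\bZ/\ell)^\times=\Sigma\sqcup-\Sigma$. Reducing an abelian variety with complex multiplication by $\bZ[\zeta_\ell]$ \cite{ST68}, we obtain an abelian variety $A_\Sigma$ over $k$ with an action of $\mu_\ell$ such that $H^1(A_\Sigma,\cO)=\bigoplus_{t\in\Sigma}\chi^t$. Its first crystalline cohomology is a sum of lines $H_t$, indexed by $t\in(\bZ/\ell)^\times$. The kernel of Frobenius on de Rham cohomology is the Hodge filtration. So $F\colon H_t\to H_{pt}$ is bijective if $t\in\Sigma$, and is $p$ times a bijection otherwise. Thus $\bigoplus_{t'\in t\Pi}H_{t'}$ has the single slope
\[
s_\Sigma(t):=|t\Pi\setminus\Sigma|/h ,
\]
and $s_\Sigma(t)+s_\Sigma(-t)=1$. Note that $H^1(A_\Sigma,\cO)$ and $H^2(A_\Sigma,\cO)=\wedge^2H^1(A_\Sigma,\cO)$ have no $\mu_\ell$-invariants.

Choose a subset $I\subset\Pi$ with $h-e$ elements and a CM type $\Sigma_1\supset I$. Put $\Sigma_2:=I\cup-(\Sigma_1\setminus I)$, which is again a CM type. Then $\Sigma_1\cap\Sigma_2=I$, and each element of $\Pi\setminus I$ lies in exactly one of $\Sigma_1$ and $\Sigma_2$. Therefore
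\begin{equation}\label{eq:slopes}
s_{\Sigma_1}(t)+s_{\Sigma_2}(t)=e/h\quad\text{for }t\in\Pi,\qquad s_{\Sigma_1}(t)+s_{\Sigma_2}(t)\ge1\quad\text{for }t\notin\Pi .
\end{equation}
\end{construction}

\begin{proposition}\label{prop:model}
Let $\mathsf V$ be an isocrystal with slopes in $[0,1)$ and let $n\ge2$. There is a variety $X_0$ with $H^1(X_0,\cO)=0$ and $\sH^n(X_0)\simeq\mathsf V$. If $n=2$, one can arrange that $H^2(X_0,W)$ has no $p$-torsion.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:product}, we may assume that $\mathsf V\neq0$ is a sum of simple isocrystals $\mathsf V_\alpha$, of slopes $e_\alpha/h_\alpha$ and ranks $h_\alpha\ge3$. Apply Construction~\ref{cons:CM} to each $\alpha$. Put $\Delta=\prod_\alpha\mu_{\ell_\alpha}$, with characters $\chi_\alpha$, and put $A_u=\prod_\alpha A_{\Sigma_{u,\alpha}}$ for $u=1,2$.

Let $C$ be the fiber product over $\bP^1$ of curves $C_{\ell_\alpha}$ with disjoint branch loci. It is a smooth connected $\Delta$-cover of $\bP^1$. Its $\chi_\alpha^t$-isotypic cohomology is that of $C_{\ell_\alpha}$.

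The higher exterior powers of $H^1(A_u)$ could contribute unwanted invariants in degree $n$. We avoid them by lowering the dimension. Put $\delta=3$ if $n\in\{2,4\}$ and $\delta=2$ otherwise, so that $n\notin\{\delta,2\delta\}$. Approximate $[A_u/\Delta]$ over itself, and cut the resulting variety down to dimension $\delta$ by general hypersurfaces of high degree. Let $Y_u$ be the induced $\Delta$-torsor. By Serre vanishing and duality, the equivariant map $Y_u\to A_u$ is a $\delta$-equivalence. Hence $Y_u$ is connected, $\sH^1(Y_u)=\sH^1(A_u)$, and $H^*(Y_u,\cO)^\Delta$ is concentrated in degrees $0$ and $\delta$. The last property then also holds for $\sH^*(Y_u)^\Delta$.

Let $X_0:=Y_1\star Y_2\star C\star\dots\star C$, with $n$ factors. The trivial character contributes to its cohomology only in degrees $0$, $\delta$ and $2\delta$. A nontrivial character $\psi$ contributes only in degrees $\ge n$, and in degree $n$ it contributes the tensor product of the $\psi$-parts of the $H^1$. Thus $H^1(X_0,\cO)=0$, and only the characters $\chi_\alpha^t$ with $t\in(\bZ/\ell_\alpha)^\times$ contribute in degree $n$. By Lemma~\ref{lem:curve} and \eqref{eq:slopes}, the part of slope $<1$ has exactly one piece of rank $h_\alpha$ and slope $e_\alpha/h_\alpha$ for each $\alpha$. So $\sH^n(X_0)\simeq\mathsf V$.

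If $n=2$, then $\dim H^2(X_0,\cO)=\sum_\alpha|I_\alpha|=\sum_\alpha(h_\alpha-e_\alpha)$. This bounds the dimension of the reduced module $H^2(X_0,W)$. By Theorem~\ref{thm:classical}(2), there is no room for an isogeny factor $U_a$, so this module has no $p$-torsion.
\end{proof}

\subsection{Realization of formal groups}\label{sec:proofsAB}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M(E)$ be the complex of Lemma~\ref{lem:ME}. Apply Proposition~\ref{prop:model} to $\mathsf V=H^0M(E)[1/p]$ to obtain $X_0$. Let $\overline H^j$ be the quotient of $H^j(X_0,W)$ by its $V$-power torsion, and put
\[
N:=W(k)\oplus\bigoplus_{2\le j<n}\overline H^j[-j]\ \oplus\ M(E)[-n]\ \oplus\ \overline H^{n+1}[-n-1].
\]
This complex is admissible and satisfies hypothesis (1) of Theorem~\ref{thm:C} up to degree $n+1$. It satisfies hypothesis (2) as well: if $n\ge3$ then $H^2(N)=H^2(X_0,W)$, and if $n=2$ then $H^2(X_0,W)$ has no $p$-torsion.

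We obtain a variety $X$ with $\tau^{\le n+1}R\Gamma(X,W)\simeq N$. By Theorem~\ref{thm:EBO}, we have $\mathbb M(\Phi^n_X)\simeq H^n\Lambda(N)\simeq\mathbb M(E)$. Since $H^j(N)$ is reduced for $j\le n$, the groups $\Phi^j_X$ with $j<n$ are smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $N:=W(k)\oplus M(E)[-n]$, where $M(E)$ is reduced of dimension one. By \eqref{eq:modV} and Theorem~\ref{thm:EBO}, it suffices to find a variety $X_0$ to which Theorem~\ref{thm:C} applies with this $N$, up to degree $r+1$. Let $h$ be the height of $E$. If $h=\infty$, take $X_0=\bP^1$. If $h\le2$, use Lemma~\ref{lem:small}.

Suppose that $3\le h<\infty$, so that $M(E)[1/p]$ is simple of slope $(h-1)/h$. Apply Construction~\ref{cons:CM} with $e=h-1$ and $I=\{1\}$. Choose $\Sigma_1$ to meet each coset of $\Pi$ in $\lfloor h/2\rfloor$ or $\lceil h/2\rceil$ elements, and to meet $\Pi$ itself in $\lceil h/2\rceil$ elements. Put
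\[
X_0:=A_{\Sigma_1}\star A_{\Sigma_2}\star C_\ell\star\dots\star C_\ell ,
\]
with $n$ factors. Then $H^1(X_0,\cO)=0$. The space $H^2(X_0,\cO)$ is zero if $n\ge3$, and has dimension one if $n=2$.

All slopes of $A_{\Sigma_1}$ and $A_{\Sigma_2}$ are at least $\lfloor h/2\rfloor/h$, with the possible exception of $s_{\Sigma_2}(1)=(\lceil h/2\rceil-1)/h$. So they are all at least $1/3$ if $h\neq4$. If $h=4$, then $s_{\Sigma_2}=1/4$ on $\Pi$, and all other slopes are at least $1/2$.

The crystalline cohomology of $A_{\Sigma_1}\times A_{\Sigma_2}$ is spanned by products of distinct lines $H_t$. Such a product contributes to $X_0$ only if its two factors have the same character. We go through the products of positive degree.
\begin{itemize}
\item A single line has nontrivial character, so it does not contribute.
\item A product of two lines from the same abelian variety contributes only if it has trivial character, and then it has slope $1$.
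\item Products of one line from each abelian variety give exactly $M(E)[1/p]$, in degree $n$, by \eqref{eq:slopes} and Lemma~\ref{lem:curve}.
\item A product of three or more lines has slope $\ge1$, unless $h=4$ and it consists of three lines of $A_{\Sigma_2}$ indexed by $\Pi$. A sum of three distinct elements of $\{1,p,p^2,p^3\}$ is not divisible by $p^4-1$. So such a product has nontrivial character and does not contribute.
\end{itemize}
Thus $\sH^*(X_0)\simeq H^*(N)[1/p]$ in the required range. The module $H^2(X_0,W)$ is either zero or of dimension one and finite height, so it has no $p$-torsion. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
For (1), apply Theorem~\ref{thm:C} up to degree $n+1$, with $X_0=\bP^1$ and $N=W(k)\oplus\bigoplus_jM(E_j)[-j]$. Then use Theorem~\ref{thm:EBO}.

For (2), choose varieties $X_j$ with $\sH^j(X_j)\simeq H^j(N)[1/p]$ for $2\le j\le n$, as in Proposition~\ref{prop:model}, and let $X_0$ be their product. Put $P_2:=\bigoplus_{j\ge3}H^2(X_j,W)$. For $3\le j\le n$, let $P_j$ be a Cartier module with $\sH^j(X_0)\simeq H^j(N)[1/p]\oplus P_j[1/p]$. Now apply Theorem~\ref{thm:C} to $X_0$ and $N\oplus\bigoplus_jP_j[-j]$.
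\end{proof}

\begin{remark}
If $H^j(X,W)$ is reduced and killed by a power of $p$, then it is the degree zero term of the domino attached to $\dd\colon H^j(X,W\cO)\to H^j(X,W\Omega^1)$. Theorem~\ref{thm:C} shows that these terms can be prescribed freely for $2\le j\le n$. Weight one syntomic cohomology attaches to such a domino a perfect unipotent group, of the kind appearing in Milne duality \cite[\S5]{MMY25}. By \cite[Theorem~C]{Zha26}, this group has the same isogeny partition as the formal group of the domino. So these perfect unipotent groups can also be given arbitrary isogeny types.
\end{remark}

\end{document}
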